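\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\T}{\mathsf{T}}
\newcommand{\Tc}{\mathsf{T}^c}
\newcommand{\cl}{\overline{\mathsf{T}^c}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\RG}{\mathcal{R}^{\mathcal{G}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\smd}{smd}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{Hocolim}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
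\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{idea}{Idea}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\title{Representability theorems via ghost maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending a theorem of Neeman, Manali Rahul determined which cohomological functors on the compact objects of a $\cG$-quasiapproximable triangulated category are represented in the closure of the compacts. We give a short, self-contained proof of this theorem in its full generality. One tower of ghost maps replaces the quantitative compact approximations, the weak triangles and the gluing argument of the original proof.
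\end{abstract}

\maketitle

\section{Introduction}

A metric on a triangulated category, in the sense of Neeman \cite{Nee20}, lets us speak of limits of compact objects. In good cases these limits can be recognised from the functors they represent. This was proved by Neeman \cite{Nee26} for approximable triangulated categories, and by Manali Rahul \cite{MR25} for the wider class of $\cG$-quasiapproximable ones.

The purpose of this note is to give a simpler proof of the general result. We first state it and place it in the literature, and then explain the argument.

\subsection{Representability results}
Brown's theorem \cite{Bro62} and its triangulated form \cite[Theorem 3.1]{Nee96} concern functors on categories with coproducts. For functors with finiteness conditions on a strongly generated category, there are the theorems of Bondal and Van den Bergh \cite[Theorem 1.3]{BV03} and of Rouquier \cite[Theorem 4.16]{Rou08}. Neeman \cite[Theorem 1.4(i)]{Nee26} treats functors on the compact objects $\Tc$ of an approximable category $\T$, where strong generation may fail and the representing object need not be compact.

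Manali Rahul replaces the compact generator in Neeman's theorem by a \emph{generating sequence} $\cG=\{\cG^n\}_{n\in\ZZ}$, and the t-structure by a metric. The closure of the compacts is written $\cl$, and its bounded part $\T^b_c$; the definitions are recalled in \S\ref{sec:approx}. An $R$-linear cohomological functor $H\colon[\Tc]^{\mathrm{op}}\to\Mod(R)$ is \emph{$\cG$-semifinite} if its values are finitely generated and $H(\cG^n)=0$ for $n\gg0$. It is \emph{$\cG$-finite} if also $H(\cG^n)=0$ for $n\ll0$.

\begin{theoremintro}[{\cite[Theorems 6.22 and 6.24]{MR25}}]\label{thm:main}
Let $R$ be a commutative noetherian ring and $\T$ an $R$-linear triangulated category which is $\cG$-quasiapproximable, or $\cG$-approximable, for a finite generating sequence $\cG$. Suppose that the $R$-module $\Hom(G,G')$ is finitely generated for all $G,G'\in\bigcup_n\cG^n$. Write $\cY(F)=\Hom(-,F)|_{\Tc}$.
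\begin{enumerate}
\item On $\cl$ the functor $\cY$ is full, and its essential image consists of the $\cG$-semifinite cohomological functors.
\item On $\T^b_c$ the functor $\cY$ is fully faithful, and its essential image consists of the $\cG$-finite cohomological functors.
\end{enumerate}
\end{theoremintro}

This contains \cite[Theorem 1.4(i)]{Nee26}, see Example \ref{ex:special}. For its applications to functors on $\mathbf{D}^b_{\mathrm{coh}}(X)$ we refer to \cite[\S8.1]{MR25}. Related results have since been obtained by Chen, Sun and Zhang \cite{CSZ26}, who prove a dual theorem in the presence of a compact silting object, and by Rossanigo \cite{Ros26}, who uses projective classes to prove relative versions for rigidly-compactly generated $\infty$-categories with t-structures. The only earlier proof of Theorem \ref{thm:main} known to us is that of \cite{MR25}, which adapts Neeman's.

\subsection{The proof}
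The substance of the theorem is that a $\cG$-semifinite functor $H$ is represented in $\cl$.

\begin{idea}
Since there are only countably many generators, Brown's construction gives $H\cong\cY(F)$ with $F$ a homotopy colimit of compact objects. We must show that $F\in\cl$.

Approximability provides an integer $A$ and finite sets of generators $\cW_j$, $j\in\ZZ$, which become small in the metric as $j\to\infty$. Every compact object is a summand of an object built from $A$ layers of $\cW_a$, then $A$ layers of $\cW_{a+1}$, and so on up to some $\cW_b$. We cone off the maps from generators to $F$ \emph{in this same order}: $A$ times for $\cW_j$, then $A$ times for $\cW_{j+1}$, and so on. The finiteness of $H$ lets us start at some index and use finitely many generators at each step. The fibres of the resulting tower form a Cauchy sequence of compacts, because the $\cW_j$ become small. By the ghost lemma, every map from a compact object to $F$ dies in the tower.

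We obtain a phantom map out of $F$ with fibre in $\cl$. Doing this twice gives the zero map, so $F$ is a summand of an object of $\cl$. As $\cl$ is thick, $F\in\cl$.
\end{idea}

The proof in \cite{MR25} first constructs compact approximations with bounds on the number of extensions (\S5 there). It then approximates $H$ on the objects built in $n$ steps, for each $n$, using Neeman's theory of approximating systems and weak triangles. Finally it bounds these approximations uniformly and glues them into a Cauchy sequence (Lemmas 6.14 and 6.18--6.20 there). None of these steps is needed here, since the tower is Cauchy by construction.

Our contribution is this tower, Proposition \ref{prop:tower}. The other ingredients are known, and we include their proofs. Playing a tower of cones against a bound on the number of extensions is the method of \cite{BV03,Rou08}. The facts about $\cl$ in \S\ref{sec:closure}, the plan of first representing $H$ in $\T$ and then splitting off $F$ with phantom maps, and the arguments for fullness and faithfulness all come from \cite{Nee26,MR25}. We quote without proof only elementary facts about triangles and homotopy colimits.

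\section{Background and notation}

Throughout, $\T$ is a compactly generated triangulated category with suspension $\Sigma$, and subcategories are full. Compact generation implies that $\cY$ reflects isomorphisms.

\begin{notation}
Let $\mathsf A,\mathsf B\subseteq\T$. We write $\Add(\mathsf A)$ for the coproducts and $\smd(\mathsf A)$ for the direct summands of objects of $\mathsf A$. The orthogonals $\mathsf A^\perp$ and ${}^\perp\mathsf A$ consist of the $X\in\T$ with $\Hom(\mathsf A,X)=0$ and $\Hom(X,\mathsf A)=0$ respectively. An object $X$ lies in $\mathsf A\star\mathsf B$ if there is a triangle $U\to X\to V\to\Sigma U$ with $U\in\mathsf A$ and $V\in\mathsf B$. The operation $\star$ is associative, and $\mathsf A^{\star n}$ denotes its $n$-th power.

The fibre of a map $f$ is $\Fib(f)=\Sigma^{-1}\Cone(f)$. The octahedral axiom gives $\Fib(gf)\in\Fib(f)\star\Fib(g)$, and likewise for cones.
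\end{notation}

\begin{definition}[{\cite{Nee20}, \cite[\S3]{MR25}}]
An \emph{orthogonal metric} on $\T$ is a sequence of subcategories $\cS=\{\cS_i\}_{i\in\ZZ}$ such that, for all $i$,
\[
\cS_i={}^\perp(\cS_i^\perp)\qquad\text{and}\qquad \Sigma^{-1}\cS_{i+1}\cup\cS_{i+1}\cup\Sigma\cS_{i+1}\subseteq\cS_i .
\]
Being a left orthogonal, $\cS_i$ is closed under extensions, coproducts and summands. A sequence $K_0\to K_1\to\cdots$ is \emph{Cauchy} for $\cS$ if, for each $i$, we have $\Cone(K_n\to K_{n+1})\in\cS_i$ for $n\gg0$. The \emph{closure of the compacts} for $\cS$ is $\bigcap_i(\Tc\star\cS_i)$.
\end{definition}

\begin{reminder}\label{rem:hocolim}
The homotopy colimit of a sequence $K_0\to K_1\to\cdots$ is defined by a triangle
\begin{equation}\label{eq:hocolim}
\bigoplus K_n\xrightarrow{\ 1-\mathrm{shift}\ }\bigoplus K_n\longrightarrow\hocolim K_n\longrightarrow\Sigma\bigoplus K_n .
\end{equation}
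Thus any compatible family of maps $K_n\to Z$ extends to $\hocolim K_n$. By \cite[Lemma 2.8]{Nee96}, the natural map $\colim\cY(K_n)\to\cY(\hocolim K_n)$ is an isomorphism. Hence $Z\cong\hocolim K_n$ whenever the family induces an isomorphism $\colim\cY(K_n)\to\cY(Z)$. In particular, discarding initial terms does not change a homotopy colimit, and the constant sequence on $K$ has homotopy colimit $K$.
\end{reminder}

A map $f\colon F\to F'$ is an \emph{$\mathsf A$-ghost} if $fu=0$ for every $u\colon U\to F$ with $U\in\mathsf A$. It is then also a ghost for $\Add(\mathsf A)$ and for $\smd(\mathsf A)$. A $\Tc$-ghost is called a \emph{phantom}. The following is the ghost lemma, see \cite{Kel65,Chr98}.

\begin{lemma}\label{lem:ghost}
If $f\colon F\to F'$ is an $\mathsf A$-ghost and $g\colon F'\to F''$ is a $\mathsf B$-ghost, then $gf$ is an $(\mathsf A\star\mathsf B)$-ghost.
\end{lemma}
\begin{proof}
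Take a triangle $U\to X\to V\to\Sigma U$ with $U\in\mathsf A$ and $V\in\mathsf B$, and a map $u\colon X\to F$. Then $fu$ vanishes on $U$, so it factors through $V$, and so $gfu=0$.
\end{proof}

\section{Generating sequences and \texorpdfstring{$\cG$}{G}-approximability}\label{sec:approx}

We recall the definitions of \cite[\S\S3--4]{MR25}, and draw the one consequence of the approximation axiom that we need.

\begin{definition}
Let $\cG=\{\cG^n\}_{n\in\ZZ}$ be subcategories of $\Tc$. For an interval $I\subseteq\ZZ$, let $\cG^I$ be the smallest subcategory which contains $0$ and the $\cG^n$ with $n\in I$, and is closed under extensions and summands. We call $\cG$ a \emph{generating sequence} if $\cG^{\ZZ}=\Tc$ and $\Sigma^{\pm1}\cG^n\subseteq\cG^{[n-1,n+1]}$ for all $n$. It is \emph{finite} if each $\cG^n$ has finitely many objects. For a generating sequence put
\[
\cM_i=\cG^{(-\infty,-i]}\qquad\text{and}\qquad\RG_i={}^\perp(\cM_i^\perp).
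\]
Since $\Sigma^r\cM_{i+1}\subseteq\cM_i$ for $|r|\le1$, the sequence $\RG$ is an orthogonal metric. We set
\[
\cl=\bigcap_i(\Tc\star\RG_i)\qquad\text{and}\qquad\T^b_c=\cl\cap\bigcup_i\cM_i^\perp .
\]
\end{definition}

\begin{definition}\label{def:approx}
Let $\cG$ be a generating sequence, $\cR$ an orthogonal metric, $A>0$ an integer, and $\mathsf C$ a subcategory of $\T$ containing $\Tc$. Put
\[
\cW_i=\bigcup_{|n+i|\le A}\cG^n\qquad\text{and}\qquad\cE_i=\smd\big(\Add(\cW_i)^{\star A}\big).
\]
In \cite{MR25} the category $\cE_i$ is written $\overline{\cG}^{[-A-i,A-i]}_A$. Consider the following conditions, for all $i\in\ZZ$.
\begin{enumerate}
\item[(A0)] $\cM_i\subseteq\bigcup_{|r|\le A}\Sigma^r\cM_{i+1}$.
\item[(A1)] $\cM_{i+A}\subseteq\cR_i$.
\item[(A2)] $\Hom(\cG^n,\cR_i)=0$ whenever $n+i\ge A$.
\item[(A3)] $\cR_i\cap\mathsf C\subseteq\cE_i\star(\cR_{i+1}\cap\mathsf C)$.
\end{enumerate}
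The category $\T$ is \emph{$\cG$-approximable} if they hold for some $\cR$ and $A$ with $\mathsf C=\T$. It is \emph{$\cG$-quasiapproximable} if they hold for some $\cR$ and $A$ with $\mathsf C$ the closure of the compacts.
\end{definition}

\begin{setup}\label{setup}
For the rest of the paper, $R$ is a commutative noetherian ring, $\T$ is $R$-linear, and $\cG$ is a finite generating sequence with $\Hom(G,G')$ finitely generated for all $G,G'\in\bigcup_n\cG^n$. We assume (A0)--(A3) for some $\cR$, $A$ and $\mathsf C\supseteq\Tc$.
\end{setup}

As $\mathsf C$ is arbitrary, this covers both cases of Theorem \ref{thm:main}, whether the closure in Definition \ref{def:approx} is formed with $\cR$ or with $\RG$. The two closures in fact agree, see Remark \ref{rem:closures}.

From the definitions, and by taking double orthogonals in (A1), we have
\begin{equation}\label{eq:inclusions}
\cW_{i+A}\subseteq\cM_i\subseteq\RG_i\subseteq\cR_{i-A}.
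\end{equation}
Each compact object $K$ lies in some $\cG^{[-m,m]}$. So \eqref{eq:inclusions} and (A2) show that, for both $\cS=\cR$ and $\cS=\RG$,
\begin{equation}\label{eq:compact}
K\in\cS_i\ \text{ for } i\ll0\qquad\text{and}\qquad\Hom(K,\cS_i)=0\ \text{ for } i\gg0 .
\end{equation}

\begin{lemma}\label{lem:layers}
If $K\in\Tc\cap\cR_a$, then $K\in\smd(\cE_a\star\cE_{a+1}\star\cdots\star\cE_b)$ for all $b\gg0$.
\end{lemma}
\begin{proof}
Iterating (A3) gives a triangle $E\to K\to D\to\Sigma E$ with $E\in\cE_a\star\cdots\star\cE_b$ and $D\in\cR_{b+1}$. For $b\gg0$ the map $K\to D$ is zero by \eqref{eq:compact}, and then $K$ is a summand of $E$.
\end{proof}

\section{The closure of the compacts}\label{sec:closure}

We need three formal properties of $\cl$. The arguments are those of Neeman \cite{Nee26} for t-structures, as carried over to metrics in \cite[\S3 and Lemmas 6.2 and 6.9]{MR25}.

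\begin{lemma}\label{lem:cauchy}
Let $\cS$ be $\cR$ or $\RG$. An object $X$ lies in $\bigcap_i(\Tc\star\cS_i)$ if and only if it is the homotopy colimit of a sequence of compacts which is Cauchy for $\cS$.
\end{lemma}
\begin{proof}
Suppose that $X$ lies in the intersection. Using \eqref{eq:compact}, choose inductively triangles $K_n\to X\to D_n\to\Sigma K_n$ with $K_n$ compact, $D_n\in\cS_n$ and $\Hom(K_n,D_{n+1})=0$. Then $K_n\to X$ lifts to a map $K_n\to K_{n+1}$, whose cone lies in $\Sigma^{-1}D_{n+1}\star D_n\subseteq\cS_n$. For each compact $K$, the map $\Hom(K,K_n)\to\Hom(K,X)$ is bijective for $n\gg0$ by \eqref{eq:compact}. So $X\cong\hocolim K_n$.

Conversely, let $X=\hocolim K_n$ for a Cauchy sequence of compacts, and fix $i$. After discarding initial terms, every $C_n=\Cone(K_0\to K_n)$ lies in $\cS_{i+1}$. The map $\bigoplus_n K_0\to\bigoplus_n K_n$ commutes with $1-\mathrm{shift}$. The $3\times3$ lemma \cite[Proposition 1.1.11]{BBD82} completes this commutative square to a diagram whose rows and columns are triangles, among them
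\[
K_0\to X\to C\to\Sigma K_0\qquad\text{and}\qquad\bigoplus C_n\to\bigoplus C_n\to C\to\Sigma\bigoplus C_n .
\]
Hence $C\in\cS_{i+1}\star\Sigma\cS_{i+1}\subseteq\cS_i$, and $X\in\Tc\star\cS_i$.
\end{proof}

\begin{remark}\label{rem:closures}
By \eqref{eq:inclusions} we have $\cE_j\subseteq\RG_{j-A}$, so Lemma \ref{lem:layers} gives $\Tc\cap\cR_i\subseteq\RG_{i-A}\subseteq\cR_{i-2A}$. Thus $\cR$ and $\RG$ have the same Cauchy sequences of compacts. By Lemma \ref{lem:cauchy}, they define the same closure $\cl$.
\end{remark}

\begin{lemma}\label{lem:semifinite}
Every $X\in\cl$ lies in some $\RG_i$, and $\cY(X)$ is $\cG$-semifinite.
\end{lemma}
\begin{proof}
The first claim follows from $X\in\Tc\star\RG_0$ and \eqref{eq:compact}. With \eqref{eq:inclusions} and (A2), it gives $\Hom(\cG^n,X)=0$ for $n\gg0$. Since $R$ is noetherian, finite generation of $\Hom(K,L)$ passes to extensions and summands in each variable, so it holds for all compact $K$ and $L$. Given a compact $K$, choose $j$ with $\Hom(K,\RG_j)=0$ and a compact $L$ with $X\in L\star\RG_j$. Then $\Hom(K,X)$ is a quotient of $\Hom(K,L)$.
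\end{proof}

\begin{lemma}\label{lem:thick}
The subcategory $\cl$ is thick.
\end{lemma}
\begin{proof}
It is clearly closed under $\Sigma^{\pm1}$. Let $X',X\in\cl$ and fix $i$. Choose a compact $K$ with $X\in K\star\RG_i$, and then $j\ge i$ with $\Hom(K,\Sigma\RG_j)=0$. All the extensions in $\RG_j\star K$ split, so
\[
X'\star X\subseteq\Tc\star\RG_j\star K\star\RG_i\subseteq\Tc\star K\star\RG_j\star\RG_i\subseteq\Tc\star\RG_i .
\]
Thus $\cl$ is triangulated.

Next, for each $i$ there is an $r$ with $\Sigma^r\cM_i\subseteq\cM_{i+1}$. Otherwise we could choose $K_r\in\cM_i$ with $\Sigma^rK_r\notin\cM_{i+1}$ for each $|r|\le A$, and $\bigoplus_rK_r$ would violate (A0). Taking double orthogonals gives $\Sigma^r\RG_i\subseteq\RG_{i+1}$. By Lemma \ref{lem:semifinite}, every object of $\cl$ therefore has a shift in any prescribed $\RG_i$.

Now let $F\oplus F'\in\cl$. The cone of its endomorphism $0\oplus1$ is $F\oplus\Sigma F$, which thus lies in $\cl$. The map $\Sigma^r(F\oplus\Sigma F)\to F\oplus\Sigma^rF$ which is the identity on $\Sigma^rF$ and zero elsewhere has cone $F\oplus\Sigma^{r+2}F$. By induction $F\oplus\Sigma^rF\in\cl$ for all odd $r>0$, and by shifting for all odd $r$. Fix $i$. Some shift of $F$ lies in $\RG_{i+1}$, so $\Sigma^rF\in\RG_i$ for some even $r$. The triangle on the zero map $F\to\Sigma^rF$ gives
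\[
F\in(F\oplus\Sigma^{r-1}F)\star\Sigma^rF\subseteq\cl\star\RG_i\subseteq\Tc\star\RG_i .
\]
As $i$ was arbitrary, $F\in\cl$.
\end{proof}

\section{Representability results}

\subsection{Two constructions}
The first construction is a countable version of Brown's argument, compare \cite[Theorem 3.1]{Nee96}. It does not involve the metric.

\begin{lemma}\label{lem:brown}
Let $H\colon[\Tc]^{\mathrm{op}}\to\Mod(R)$ be an $R$-linear cohomological functor with finitely generated values. Then $H\cong\cY(F)$, where $F$ is the homotopy colimit of a sequence of compacts.
\end{lemma}
\begin{proof}
List the countably many shifts of objects of $\bigcup_n\cG^n$ as $G_0,G_1,\dots$, with each occurring infinitely often. We construct compacts $0=L_0\to L_1\to\cdots$ and compatible maps $\phi_n\colon\cY(L_n)\to H$, which by the Yoneda lemma we also regard as elements of $H(L_n)$.

The kernel of $\phi_n\colon\Hom(G_n,L_n)\to H(G_n)$ is finitely generated, by Lemma \ref{lem:semifinite} and because $R$ is noetherian. Choose $u\colon G_n^{\oplus k}\to L_n$ whose components generate it. Since $H$ is cohomological, $\phi_n$ lifts to an element of $H(\Cone(u))$. Let $L_{n+1}=\Cone(u)\oplus G_n^{\oplus l}$, and let $\phi_{n+1}$ consist of this lift together with $l$ generators of $H(G_n)$.

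Put $F=\hocolim L_n$, and let $\phi\colon\cY(F)=\colim\cY(L_n)\to H$ be the induced map. At the object $G_n$, the map $\phi_{n+1}$ is surjective and the kernel of $\phi_n$ dies in $\Hom(G_n,L_{n+1})$. As each object of the list recurs infinitely often, $\phi$ is bijective at all of them. By the five lemma, the compacts at all of whose shifts $\phi$ is bijective are closed under extensions and summands. So they exhaust $\Tc$.
\end{proof}

The second construction is the tower described in the introduction.

\begin{proposition}\label{prop:tower}
Let $F\in\T$ be such that $\cY(F)$ is $\cG$-semifinite. Then there is a phantom map $p\colon F\to F'$ with $\Fib(p)\in\cl$.
\end{proposition}
\begin{proof}
Call an object $Z$ \emph{Hom-finite} if $\cY(Z)$ has finitely generated values. The Hom-finite objects form a triangulated subcategory, which contains $F$ and, by Lemma \ref{lem:semifinite}, the compacts.

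Let $Z$ be Hom-finite and $j\in\ZZ$. For each of the finitely many $G\in\cW_j$, choose finitely many generators of $\Hom(G,Z)$. Together they define a map $W\to Z$, with $W$ a finite direct sum of objects of $\cW_j$. The map from $Z$ to its cone is a $\cW_j$-ghost, the cone is Hom-finite, and the fibre $W$ lies in $\cM_{j-A}$. Performing this step $A$ times in succession and using Lemma \ref{lem:ghost}, we obtain
\begin{equation}\label{eq:step}
\text{an $\cE_j$-ghost $Z\to Z'$ with $Z'$ Hom-finite and with fibre in $\cM_{j-A}$.}
\end{equation}

Since $\cY(F)$ is $\cG$-semifinite, there is an $s$ with $\Hom(\cW_j,F)=0$ for all $j<s$. For these $j$ we have $\Hom(\cE_j,F)=0$, so the identity of $F$ is an $\cE_j$-ghost. Put $F_j=F$ for $j\le s$, and apply \eqref{eq:step} for $j=s,s+1,\dots$ in turn. This gives a tower
\[
\cdots=F_{s-1}=F_s\longrightarrow F_{s+1}\longrightarrow F_{s+2}\longrightarrow\cdots
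\]
in which, for every $j\in\ZZ$, the map $F_j\to F_{j+1}$ is an $\cE_j$-ghost with fibre $C_j\in\cM_{j-A}$.

For $j\ge s$ let $K_j=\Fib(F\to F_j)$, so that $K_s=0$. The octahedral axiom gives triangles
\[
K_j\longrightarrow K_{j+1}\longrightarrow C_j\longrightarrow\Sigma K_j
\]
whose first maps are compatible with the maps to $F$. As $C_j\in\Tc\cap\RG_{j-A}$, the $K_j$ form a Cauchy sequence of compacts. By Lemma \ref{lem:cauchy}, the object $X=\hocolim K_j$ lies in $\cl$. Extend the maps $K_j\to F$ to $X$, and complete to a triangle $X\to F\xrightarrow{p}F'\to\Sigma X$.

Let $u\colon K\to F$ be a map with $K$ compact. By \eqref{eq:compact} and Lemma \ref{lem:layers}, we have $K\in\smd(\cE_a\star\cdots\star\cE_b)$ for some $a\le s\le b$. By Lemma \ref{lem:ghost}, the composite of $u$ with $F=F_a\to F_{b+1}$ is zero. So $u$ factors through $K_{b+1}$, hence through $X$, and $pu=0$.
\end{proof}

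\subsection{The results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) By Lemma \ref{lem:semifinite}, objects of $\cl$ represent $\cG$-semifinite functors. Conversely, let $H$ be $\cG$-semifinite, and write $H\cong\cY(F)$ as in Lemma \ref{lem:brown}. Proposition \ref{prop:tower} gives a phantom $p\colon F\to F'$ with fibre $X\in\cl$. Since $F'\in F\star\Sigma X$ and $\Sigma X\in\cl$, the functor $\cY(F')$ is again $\cG$-semifinite. So there is also a phantom $q\colon F'\to F''$ with fibre $X'\in\cl$.

By \eqref{eq:hocolim} we have $F\in\Add(\Tc)\star\Add(\Tc)$. Lemma \ref{lem:ghost}, applied to the identity of $F$, shows that $qp=0$. Hence
\[
F\oplus\Sigma^{-1}F''\cong\Fib(qp)\in X\star X',
\]
and $F\in\cl$ by Lemma \ref{lem:thick}.

For fullness, let $X,Z\in\cl$ and $\phi\colon\cY(X)\to\cY(Z)$. By Lemma \ref{lem:cauchy} we may write $X=\hocolim K_n$ with $K_n$ compact. Let $\iota_n\colon K_n\to X$ be the canonical maps. The maps $\phi(\iota_n)\colon K_n\to Z$ are compatible, so there is an $f\colon X\to Z$ with $f\iota_n=\phi(\iota_n)$ for all $n$. Since $\cY(X)=\colim\cY(K_n)$, we get $\cY(f)=\phi$.

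(2) An object $Z$ lies in $\cM_i^\perp$ if and only if $\Hom(\cG^n,Z)=0$ for all $n\le-i$. So an object $Z\in\cl$ belongs to $\T^b_c$ exactly when $\cY(Z)$ is $\cG$-finite. By (1), only faithfulness remains. Let $f\colon X\to Z$ be a map in $\T^b_c$ with $\cY(f)=0$. Choose $i$ with $Z\in\cM_i^\perp$, and a triangle $K\to X\to D\to\Sigma K$ with $K$ compact and $D\in\RG_i={}^\perp(\cM_i^\perp)$. The map $f$ vanishes on $K$, so it factors through $D$. As $\Hom(D,Z)=0$, we conclude that $f=0$.
\end{proof}

\begin{example}\label{ex:special}
Let $\T$ be approximable in Neeman's sense, with compact generator $G$ and aisle $\T^{\le0}$. Take $\cG^n=\{\Sigma^{-n}G\}$, $\cR_i=\Sigma^i\T^{\le0}$ and $\mathsf C=\T$. Then (A0) holds because $\cM_{i+1}=\Sigma\cM_i$, and (A1)--(A3) are shifts of the axioms of approximability. By Remark \ref{rem:closures}, $\cl$ is Neeman's category $\T^-_c$, so the argument above also proves \cite[Theorem 1.4(i)]{Nee26}. The co-approximable categories of \cite{MR25} are covered in the same way, with $\cG^n=\{\Sigma^nG\}$ and $\cR_i=\Sigma^{-i}\T^{\ge0}$ for a co-t-structure $(\T^{\ge0},\T^{\le0})$.
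\end{example}

\end{document}
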